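\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{Area and Jacobians of Lifts over Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a complex representation of a finite group $G$, with basic invariants $\sigma$ of maximal degree $d$. Parusi\'nski and Rainer proved that a continuous map $\bar f\colon\R^m\to V$ has first derivatives locally in $L^q$, for $q<d/(d-1)$, if $\sigma\circ\bar f$ is of class $C^{d-1,1}$. We prove that the same hypothesis controls the minors of $D\bar f$ of all orders. They lie in $L^q$ for $q<e/(e-1)$, where $e\le d$ is the largest order of an eigenvalue of an element of $G$. This range is optimal for every representation. At the endpoint we obtain a weak type estimate with an explicit power of the logarithm. It gives a bound for the area of the graph of $\bar f$ which is sharp for all reflection groups. For monic complex polynomials of degree $d$ there is no logarithm: the part of the zero set over a set $E\subseteq\R^m$ has $m$-dimensional Hausdorff measure at most $C|E|^{1/d}$.
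\end{abstract}

\section{Introduction}

\subsection{Motivation and the problem}

Consider a polynomial $P_x(Z)=Z^d+a_1(x)Z^{d-1}+\dots+a_d(x)$ whose complex coefficients depend smoothly on $x\in\R^m$. For $m=1$ its roots trace curves of locally finite length \cite{PR18}. For $m\ge2$ one may ask whether the zero set $\{(x,z):P_x(z)=0\}$ has locally finite $m$-dimensional area. This is a question about products of derivatives of the roots, and Sobolev bounds for the roots do not answer it.

We treat the question for all finite groups. Let $G$ be a finite group acting linearly and non-trivially on a finite-dimensional complex vector space $V$, and fix an invariant Hermitian norm. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a minimal system of homogeneous generators of $\C[V]^G$, with degrees $d_i$, and put $d=\max_i d_i$. The fibers of $\sigma$ are the orbits, and $X:=\sigma(V)$ is closed in $\C^n$. A \emph{lift} of a map $f$ with values in $X$ is a map $\bar f$ with values in $V$ such that $\sigma\circ\bar f=f$. Roots of polynomials correspond to the symmetric group $S_d$ acting on $\C^d$.

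Parusi\'nski and Rainer \cite[Theorems 1.1 and 1.4]{PR21} proved that, if $f$ is of class $C^{d-1,1}$ on an interval or a box, then its continuous lifts belong to $W^{1,q}$ for $q<d/(d-1)$, with uniform bounds. For a minor of $D\bar f$ of order $k\ge2$, H\"older's inequality then gives only the exponent $q/k<1$. We show that in fact no exponent is lost in passing from the entries of $D\bar f$ to its minors.

\subsection{The main results}

Let $e$ be the largest order of a root of unity which is an eigenvalue of an element of $G$. Throughout the paper,
\[
p:=\frac e{e-1},\qquad \zeta:=\exp(2\pi\mathrm i/e).
\]
Let $r$ be the largest integer for which there are $g_1,\dots,g_r\in G$ and $v_1,\dots,v_r\in V\setminus\{0\}$ with
\begin{equation}\label{eq:r}
g_iv_i=\zeta v_i,\qquad g_iv_j=v_j\quad\text{for }j<i.
\end{equation}
Such vectors are linearly independent, so $1\le r\le\dim V$. Moreover $e$ divides $d_i$ whenever $\sigma_i(v_1)\ne0$, so $2\le e\le d$. The gap can be large: the binary icosahedral group acting on $\C^2$ has $d=30$, $e=10$ and $r=1$.

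Every Lipschitz map $f$ into $X$ has a Borel lift $\bar f$, and any such lift is approximately differentiable almost everywhere. We write
\[
J_kf:=|\Lambda^kD\bar f|
\]
for the Euclidean norm of the vector of real $k\times k$ minors of $D\bar f$, and $J_0f:=1$. Up to a null set, $J_kf$ does not depend on the lift (Section~\ref{sec:jac}). Thus our results apply even when there is no continuous lift.

\begin{Theorem}\label{main}
Let $\Omega\subseteq\R^m$ be a bounded open set with smooth boundary, let $f\colon\overline\Omega\to\sigma(V)$ be of class $C^{d-1,1}$, and set $A=\max_i\|f_i\|_{C^{d-1,1}(\overline\Omega)}^{1/d_i}$. Then, for all $1\le k\le m$ and $\lambda\ge1$,
\begin{equation}\label{eq:main}
\big|\{x\in\Omega:J_kf(x)>\lambda A^k\}\big|\le C\,\lambda^{-e/(e-1)}(1+\log\lambda)^{\min\{k,r\}-1},
\end{equation}
where $C$ depends only on the representation, $\sigma$ and $\Omega$. In particular,
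\[
\|J_kf\|_{L^q(\Omega)}\le C_q\,A^k\qquad\text{for }1\le q<e/(e-1).
\]
For these $q$, a continuous lift on an open set $U\subseteq\Omega$ belongs to $W^{1,q}(U,V)$, and all minors of its weak differential belong to $L^q(U)$.
\end{Theorem}

The case $k=m=1$ contains \cite[Theorem 1.1]{PR21}, together with the weak type bound asked for in \cite[Question 1.3]{PR21}. The subject of this paper is the case $k\ge2$, which does not follow by restriction to lines.

\begin{Remark}[Optimality]\label{rem:opt}\leavevmode

(a) For every representation and $k\in\{1,2\}$, there is a polynomial map $f$ with $J_kf\notin L^{e/(e-1)}$.

(b) If $e=d$, the power of the logarithm in \eqref{eq:main} is optimal for all $k\le 2r$. We have $e=d$ for every group generated by pseudoreflections. In particular, the weak type estimate without logarithm is false in general for $k\ge2$.

(c) If $e=d$, the hypothesis cannot be weakened to $f\in C^{d-1,\beta}$ for all $\beta<1$.

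(d) For $k=2$, the norm of $C^{d-1,1}=W^{d,\infty}$ cannot in general be replaced by that of $W^{d,t}$ for any $t<\infty$.
\end{Remark}

\begin{Question}
What is the best power of the logarithm if $e<d$ and $\min\{k,r\}\ge2$? We do not know whether \eqref{eq:main} is sharp in this case.
\end{Question}

The geometric form of Theorem~\ref{main} is a higher-dimensional version of the absolute continuity of lifts of curves.

\begin{Theorem}\label{area}
In the setting of Theorem~\ref{main}, let $\nu=\min\{m,r\}$. For every Borel set $E\subseteq\Omega$,
\[
\cH^m\big(\{(x,v)\in E\times V:\sigma(v)=f(x)\}\big)\le C(1+A)^m\,|E|^{1/e}\Big(1+\log\frac{|\Omega|}{|E|}\Big)^{(\nu-1)(1-1/e)},
\]
where the right-hand side is $0$ if $|E|=0$.
\end{Theorem}

The examples for Remark~\ref{rem:opt} show that the exponent $1/e$ is always optimal, and that the whole dependence on $|E|$ is optimal if $\nu=1$ or $e=d$.

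\begin{Remark}\label{rem:dom}
If $G$ is generated by pseudoreflections, both theorems hold on all bounded Lipschitz domains. For arbitrary $G$ and $k=1$, Theorem~\ref{main} also holds on boxes, so it contains \cite[Theorem 1.4]{PR21}. For arbitrary $G$ and $k\ge2$ we prove nothing at the corners of a box.
\end{Remark}

\subsection{An application: roots of polynomials}

\begin{Corollary}\label{poly}
Let $d\ge2$, let $\Omega\subseteq\R^m$ be a bounded Lipschitz domain, and let $P_x(Z)=Z^d+\sum_ia_i(x)Z^{d-i}$ with $A=\max_i\|a_i\|^{1/d_i}_{C^{d-1,1}(\overline\Omega)}<\infty$, where $d_i=i$. Then, for every Borel set $E\subseteq\Omega$,
\[
\cH^m\big(\{(x,z)\in E\times\C:P_x(z)=0\}\big)\le C(d,\Omega)(1+A)^m|E|^{1/d}.
\]
The $2\times2$ minors of the differential of any continuous root belong to weak $L^{d/(d-1)}$.
\end{Corollary}

\subsection{Related work}

The weak type estimate for first derivatives of radicals is due to Ghisi and Gobbino \cite{GG}. For polynomials, Parusi\'nski and Rainer found the optimal Sobolev range \cite{PR18}, constructed roots of bounded variation in several variables \cite{PR20}, and proved that the roots depend continuously on the coefficients in Sobolev norms; see \cite{PR26} and the references there. For real orthogonal representations of finite groups, continuous lifts are locally Lipschitz \cite{PR16}, so their minors are bounded. We know of no earlier estimate for minors of order at least two of complex lifts of general $C^{d-1,1}$ maps.

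We borrow several ideas. Induction over slice representations is the method of \cite{PR21}. The detection of eigenvalues by the vanishing of invariants goes back to Springer \cite{Sp}, and the link between group elements and holomorphic arcs in $V/G$ is well known; see \cite[Section 6]{KN}. Bounding volumes by repeated Taylor approximation and rescaling is in the spirit of Yomdin \cite{Yo}.

\subsection{Elements of the proof}

We may assume that $k=m$ and $V^G=\{0\}$. Away from the zeros of $f$, the estimate follows by induction on $|G|$. Near the zeros we use that $J_mf$ transforms like a density. This allows us to rescale different directions by different factors, which is not possible for the gradient.

If the estimate fails, there is an almost extremal sequence of maps converging to a real analytic map $h$. At a zero of $h$, a lift is $O(|x|^{1/e})$. We call the number of directions in which this rate is attained the \emph{rank} of the zero, and argue by descending induction on it.

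A stopping time argument divides a neighborhood of the zero into \emph{shells} and \emph{cores}. On a shell the rescaled map does not vanish and is almost homogeneous. Summing over the shells produces the logarithm. On the cores we pass to a new analytic limit. Its zeros are either covered by the induction or form a set of small dimension, which we cover by thin boxes at arbitrarily small cost. This contradicts extremality. Since the argument uses compactness, the constants are not effective.

\section{Function spaces and notation}

For $t>0$ and $z\in\C^n$ we put $t\cdot z=(t^{d_1}z_1,\dots,t^{d_n}z_n)$. For $z=\sigma(v)$ we put $[z]=|v|$. Then $[t\cdot z]=t[z]$, and $[z]$ is comparable to $\max_i|z_i|^{1/d_i}$.

The letter $\HH$ stands for $\R^m$ or a closed half-space. A \emph{region} is a relatively open subset $U$ of $\HH$, and its \emph{boundary points} are those in $\partial\HH$. We write $\|f\|$ for the $W^{d,\infty}$-norm of $f$ on its domain. On a bounded convex set with non-empty interior this is equivalent to the $C^{d-1,1}$-norm, and we have the interpolation inequality
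\begin{equation}\label{eq:interp}
\|f\|\le C\big(\|f\|_{L^\infty}+\|D^df\|_{L^\infty}\big).
\end{equation}

For $\lambda>0$ and integers $\nu\ge1$ set
\[
\Psi_\nu(\lambda)=\lambda^{-p}(1+\log^+\lambda)^{\nu-1},\qquad \Psi_0(\lambda)=\lambda^{-p}(1+\log^+\lambda)^{-2}.
\]
These functions increase with the index, and change by a bounded factor if $\lambda$ is multiplied by a constant. For $\nu\ge1$, $D\ge1$ and $0<\rho\le1$,
\begin{equation}\label{eq:psi}
\Psi_\nu(\lambda/D)\le D^p\Psi_\nu(\lambda),\qquad \Psi_\nu(\lambda/\rho)\le C\rho\,\Psi_\nu(\lambda),
\end{equation}
the latter because $p>1$. For $\nu\ge1$ and $D\ge2$,
\begin{equation}\label{eq:sum}
\sum_{i\ge0}D^{-ip}\min\{1,\Psi_{\nu-1}(\lambda/D^i)\}\le C\Psi_\nu(\lambda).
\end{equation}
Indeed, the terms with $D^i\ge\lambda$ add up to $O(\lambda^{-p})$. There are $O(1+\log^+\lambda)$ other terms, and for $\nu\ge2$ each is at most $\Psi_{\nu-1}(\lambda)$. For $\nu=1$ their sum is $O(\lambda^{-p})$, since $\sum i^{-2}<\infty$.

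\section{Reduction to slice representations}

\subsection{Luna's slice theorem}

We need the following form of the slice theorem \cite{Luna}; see \cite[Corollary 4.3 and Lemma 4.5]{PR21}.

\begin{Lemma}\label{luna}
Let $v_0\in V$, let $H=G_{v_0}$ be its isotropy group, and let $\tau$ be a minimal system of homogeneous generators of $\C[V]^H$. The degrees of the $\tau_i$ are at most $\max_id_i$. There are open neighborhoods $B$ of $v_0$ in $V$ and $O$ of $\sigma(v_0)$ in $\C^n$, and a holomorphic map $\Theta$ on $O$, such that $\sigma(B)=X\cap O$ and $\tau(v-v_0)=\Theta(\sigma(v))$ for $v\in B$.
\end{Lemma}

\subsection{Jacobians of lifts}\label{sec:jac}

The linear $H$-invariants separate the points of $V^H$. So Lemma~\ref{luna} gives $|v-v'|\le C|\sigma(v)-\sigma(v')|$ for $v,v'\in V^H$ near $v_0$. It follows that $V$ is a countable union of compact sets $V_a$ on each of which $\sigma$ has a Lipschitz inverse.

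Let $f$ be a Lipschitz map into $X$. Choosing the first $a$ with $f(x)\in\sigma(V_a)$ defines a Borel lift. Any Borel lift $\bar f$ is Lipschitz on each set $\bar f^{-1}(V_a)$. Hence it is approximately differentiable almost everywhere, and the area formula holds for $\bar f$ and for its graph \cite[3.1.8, 3.2.5]{Fe}. Two Borel lifts differ by a fixed element of $G$ on each set of a finite Borel partition. Thus $J_kf$ is well defined almost everywhere.

For a constant $t>0$ and a $C^1$-diffeomorphism $\phi$ we have
\begin{equation}\label{eq:rules}
J_k(t\cdot f)=t^kJ_kf,\qquad J_m(f\circ\phi)=|\det D\phi|\,(J_mf)\circ\phi .
\end{equation}
If $t$ is a positive Lipschitz function, then $D(t\bar f)-tD\bar f$ has rank at most one. Therefore
\begin{equation}\label{eq:rankone}
J_m(t\cdot f)\le C\,(J_mf+J_{m-1}f),
\end{equation}
where $C$ depends on bounds for $t$, $\nabla t$ and $[f]$.

\subsection{The local statement and the induction}

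From now on $d$ may be any integer with $d\ge\max_id_i$. Sections~\ref{sec:est}--\ref{sec:proof} prove the following local form of Theorem~\ref{main}.

\begin{Theorem}\label{local}
Let $U$ be a region, $K\subseteq U$ compact, and $M>0$. There is a constant $C$ such that, for all $f\colon U\to X$ with $\|f\|\le M$, all $0\le k\le m$ and all $\lambda>0$,
\[
|\{x\in K:J_kf(x)>\lambda\}|\le C\Psi_{\min\{k,r\}}(\lambda).
\]
\end{Theorem}

We use induction on $|G|$, and so assume the theorem for all non-trivial representations of proper subgroups, in all dimensions $m$.

We may assume that $V^G=\{0\}$. Indeed, write $V=V^G\oplus V'$. The coordinates on $V^G$ and the basic invariants of $V'$ are polynomials in $\sigma$. So the first component of $\bar f$ is Lipschitz, and the second lifts a map $f'$ with $\|f'\|\le C$. Then $J_kf\le C\sum_{i\le k}J_if'$. Passing to $V'$ preserves $e$ and does not increase $r$ or the degrees.

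It also suffices to prove the theorem for $k=m$, in every dimension $m$. The general case follows by covering $K$ with small boxes, restricting to coordinate $k$-planes, and using Fubini's theorem. We fix $m\ge1$ and put
\[
\nu=\min\{m,r\}\ge1.
\]

\begin{Lemma}\label{away}
Let $U,K,M,f,k$ be as in Theorem~\ref{local}, and let $Y\subseteq X\setminus\{0\}$ be compact. Then
\[
|\{x\in K:f(x)\in Y,\ J_kf(x)>\lambda\}|\le C\Psi_{\min\{k,r\}}(\lambda).
\]
There is $\epsilon_0=\epsilon_0(Y)>0$ such that $r$ can be replaced by $r-1$ if $Y$ is replaced by
\[
Y(\epsilon_0)=\{z\in Y:|z_i|\le\epsilon_0\text{ whenever }e\nmid d_i\}.
\]
\end{Lemma}

\begin{proof}
For $v_0\ne0$ the subgroup $H=G_{v_0}$ is proper. Define $r(H)\le r$ by \eqref{eq:r}, with $g_i\in H$ and the same $\zeta$. The induction hypothesis gives the bound $C\Psi_{\min\{k,r(H)\}}$ for $H$. This is also true if $r(H)=0$. In that case either $H$ acts trivially and lifts are Lipschitz, or all its eigenvalues have order less than $e$ and its exponent exceeds $p$.

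Cover $Y$ by finitely many relatively compact open subsets of neighborhoods $O$ from Lemma~\ref{luna}. Cover $K$ by finitely many convex regions of small diameter, depending only on this cover and on $M$. If one of them meets $f^{-1}(Y)$, then $f$ maps it into a fixed compact subset of some $O$. Choose there a Borel lift $\bar f$ with values in $B$. Then $\bar f-v_0$ lifts $\Theta\circ f$ over $\tau$, and $\|\Theta\circ f\|\le C$. This proves the first assertion.

If $\sigma(v_0)\in Y(0)$, then $\sigma(\zeta v_0)=\sigma(v_0)$, so $gv_0=\zeta v_0$ for some $g\in G$. The pair $(g,v_0)$ can be put in front of any sequence \eqref{eq:r} for $H$. Hence $r(H)\le r-1$. Finitely many neighborhoods of such points cover $Y(0)$, and they cover $Y(\epsilon_0)$ for small $\epsilon_0$.
\end{proof}

\section{Estimates for a map in $\sigma(V)$}\label{sec:est}

\subsection{Orders of vanishing}

\begin{Lemma}\label{order}
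Let $B\subseteq\R^m$ be bounded and convex with non-empty interior, and let $f\colon B\to X$ satisfy $\|f\|\le M$. Then, for $x,x'\in B$,
\begin{gather}
|\partial^\gamma f_i(x)|\le C[f(x)]^{d_i-e|\gamma|}\qquad\text{if }e|\gamma|<d_i,\label{eq:der}\\
[f(x')]\le C\big([f(x)]+|x-x'|^{1/e}\big),\label{eq:hol}
\end{gather}
where $C$ depends on $f$ only through $M$.
\end{Lemma}

\begin{proof}
For a curve $a\colon[0,1]\to X$ with $\|a\|\le1$ put
\[
\rho(a)=\max_{es<d_i}|a_i^{(s)}(0)|^{1/(d_i-es)}\le1.
\]
We claim that $\rho(a)\le C[a(0)]$. Otherwise there are curves $a_l$ with $\rho_l=\rho(a_l)>l[a_l(0)]$. Consider $b_l(t)=\rho_l^{-1}\cdot a_l(\rho_l^et)$. The derivative of order $s\le d$ of its $i$-th component is bounded by $1$ at $t=0$ if $es<d_i$, and everywhere if $es\ge d_i$. So a subsequence converges in $C^{d-1}$ to a curve $b$ in $X$ of class $C^{d-1,1}$ with $b(0)=0$ and $\rho(b)=1$. Hence
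\[
\beta=\min\{s/d_i:s<d,\ b_i^{(s)}(0)\ne0\}
\]
lies in $(0,1/e)$. By Taylor's formula, $t^{-\beta}\cdot b(t)$ converges as $t\downarrow0$ to a point $\sigma(v)\ne0$, and $\sigma_i(v)=0$ unless $\beta d_i$ is an integer. Thus $\sigma(\exp(2\pi\mathrm i\beta)v)=\sigma(v)$, and $\exp(2\pi\mathrm i\beta)$ is an eigenvalue of an element of $G$. Its order is at least $1/\beta>e$, a contradiction.

After replacing $f$ by $c\cdot f$ with a small constant $c$, apply the claim to $t\mapsto f(x+t\xi)$ for $\xi\in B-x$. This bounds the homogeneous polynomial $\xi\mapsto\partial_\xi^sf_i(x)$ on a ball of fixed radius with bounded center. So it bounds its coefficients, which gives \eqref{eq:der}. Taylor's formula for $f_i$ with remainder of order $\lceil d_i/e\rceil$ then gives \eqref{eq:hol}.
\end{proof}

\subsection{Maps which are almost independent of some variables}

\begin{Lemma}\label{fold}
Let $U_1\subseteq\R^{m-a}$ be a region, $U_2\subseteq\R^a$ an open box, and let $K\subseteq U_1\times U_2$ and $Y\subseteq X\setminus\{0\}$ be compact. Let $b\colon U_1\times U_2\to Y$ and $b_0\colon U_1\to\C^n$ satisfy $\|b_0\|\le M$ and $\|b-b_0\|\le M\rho^d$, where $0<\rho\le1$. Then
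\[
|\{x\in K:J_mb(x)>\rho^a\lambda\}|\le C\Psi_\nu(\lambda),
\]
with $C$ independent of $b$, $b_0$ and $\rho$.
\end{Lemma}

\begin{proof}
We may assume that $K=K_1\times[-c,c]^a$ with $c<1$, and that $[-1,1]^a\subseteq U_2$. The map
\[
\tilde b(x,t)=b\big(x,\sin(t_1/\rho),\dots,\sin(t_a/\rho)\big)
\]
has values in $Y$, and $\|\tilde b\|\le CM$. The cube $[0,2\pi]^a$ contains at least $\lfloor1/\rho\rfloor^a$ disjoint cubes which the sines map diffeomorphically onto $[-c,c]^a$, with Jacobian comparable to $\rho^{-a}$. By \eqref{eq:rules}, the measure in question is at most $C$ times that of $\{J_m\tilde b>\lambda/C\}\cap(K_1\times[0,2\pi]^a)$. Now apply Lemma~\ref{away}.
\end{proof}

\section{Admissible sequences}

\subsection{The setup}

Let $B_t$ be the open ball of radius $t$ about $0$ in $\R^m$. For an integer $l\ge1$, let $\cF_l$ be the set of maps $f\colon B_2\cap\HH\to X$, where $\HH$ is $\R^m$ or $\{x_1\ge0\}$, of the form $f=h+q$. Here $h$ is holomorphic on the ball of radius $3$ in $\C^m$ with all $|h_i|\le1$, and $\|q\|\le1/l$. For $\delta>0$ put
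\[
N^\delta(f,E)=\sup_{\lambda>0}\frac{|\{x\in E:[f(x)]\ge\delta,\ J_mf(x)>\lambda\}|}{\Psi_\nu(\lambda)}.
\]
This is countably subadditive in $E$. By Lemma~\ref{away}, the supremum of $N^\delta(f,B_1\cap\HH)$ over $f\in\cF_l$ is finite.

Suppose that for some $l$ this supremum stays bounded as $\delta\to0$. Then Theorem~\ref{local} follows. Indeed, $J_mf=0$ almost everywhere on $\{f=0\}$. Moreover $K$ is covered by finitely many balls and half-balls whose doubles lie in $U$. On each of them, $t\cdot f$ belongs to $\cF_l$ after a similarity, with $h=0$, if $t$ is a small constant.

\emph{We therefore assume the contrary and seek a contradiction.} We can then choose $\delta_l>0$ such that $N_l:=N^{\delta_l}$ satisfies
\[
N_l^*:=\sup_{f\in\cF_l}N_l(f,B_1\cap\HH)<\infty,\qquad N_l^*\to\infty.
\]
Let $0<\theta\le1$, and let $\phi$ be a diffeomorphism with $|\det D\phi|$ comparable to a constant $\Delta\le\theta^m$. By \eqref{eq:rules} and \eqref{eq:psi}, and since $[\theta^{-1}\cdot z]\ge[z]$,
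\begin{equation}\label{eq:scale}
N_l(f,\phi(E))\le C\,\theta^{mp}\Delta^{1-p}\,N_l\big(\theta^{-1}\cdot(f\circ\phi),E\big).
\end{equation}

\begin{Definition}
Let $U$ be a region and let $l$ run through an infinite set of positive integers. A sequence $f_l\colon U\to X$ is \emph{admissible with limit $h$} if $f_l=h_l+q_l$, where $\|q_l\|=O(1/l)$ and the $h_l$ are holomorphic on a fixed complex neighborhood of $U$ and converge there locally uniformly to $h$. The \emph{cost} of $E\subseteq U$ is
\[
\limsup_lN_l(f_l,E)/N_l^*.
\]
A point is \emph{good} if it has a neighborhood in $U$ of cost zero.
\end{Definition}

The cost is finitely subadditive. The limit $h$ maps $U$ to $X$. By Lemma~\ref{away}, every point where $h\ne0$ is good.

Let $h(x)=0$. By \eqref{eq:der}, $h_i$ vanishes at $x$ to order at least $d_i/e$. If $e\mid d_i$, let $P_i$ be the homogeneous part of degree $d_i/e$ of its Taylor series at $x$. Put
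\[
T(x)=\{\xi\in\R^m:\partial_\xi P_i=0\text{ whenever }e\mid d_i\}=\bigcap_{e(|\gamma|+1)=d_i}\ker D(\partial^\gamma h_i)(x).
\]
The \emph{rank} of the zero $x$ is the codimension of $T(x)$.

\subsection{Small sets of zeros}

We use that a semianalytic set is a countable union of real analytic submanifolds \cite[Section 2]{BM}.

\begin{Lemma}\label{thin}
Let $(f_l)$ be admissible on $U$ with limit $h$. Let $Z\subseteq U$ be a countable union of analytic submanifolds of dimension less than $m-j$, consisting of zeros of rank $j$. For every $\epsilon>0$, the set $Z$ is covered by countably many open subsets of $U$ whose costs add up to less than $\epsilon$.
\end{Lemma}

\begin{proof}
It suffices to treat each member of a countable cover of $Z$. On one of the given submanifolds $S$, the space $T(x)$ is the kernel of an analytic matrix of constant rank, and $\dim T(x)>\dim S$. So locally there is an analytic vector field $W$ along $S$ with $W(x)\in T(x)\setminus T_xS$. This property passes to submanifolds of $S$. Subdividing further, we may assume that either $S\cap\partial\HH=\emptyset$, or $S\subseteq\partial\HH$ and $W$ is everywhere or nowhere tangent to $\partial\HH$.

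Let $a=\dim S$. It is enough to cover a compact part of $S$ lying in an analytic chart
\[
\chi(\xi,\eta,\tau)=\gamma(\tau)+\eta W(\gamma(\tau))+\sum_{i=1}^{m-a-1}\xi_iE_i,
\]
where $\gamma$ parameterizes $S$ and the $E_i$ are constant vectors. If $S\subseteq\partial\HH$, we choose the $E_i$ so that exactly one of $W,E_1,E_2,\dots$ is not tangent to $\partial\HH$. Then $\HH$ corresponds to a coordinate half-space.

Expand $h_i\circ\chi$ in powers of $(\xi,\eta)$. A monomial $\xi^\alpha\eta^\beta$ occurs only if $e(|\alpha|+\beta)\ge d_i$. Since $W\in T$, it occurs with $\beta>0$ only if $e(|\alpha|+\beta)\ge d_i+1$. This holds for real $\tau$, and hence for complex $\tau$. Put $\kappa=e/(d+1)<1$. Then every monomial that occurs satisfies $e|\alpha|+(e-\kappa)\beta\ge d_i$.

For small $c,\theta>0$ and $\tau_0$ in the compact part, consider
\[
\phi(\xi,\eta,\tau)=\chi\big(c\theta^e\xi,\ c\theta^{e-\kappa}\eta,\ \tau_0+c\theta\tau\big).
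\]
On the complex ball of radius $3$ we have $|h_i\circ\phi|\le Cc\,\theta^{d_i}$. The derivatives of $\phi$ of orders $1,\dots,d$ are $O(c\theta)$. Let $\pi_l$ be the Taylor polynomial of $q_l$ of degree $d-1$ at $\phi(0)$. The chain rule gives
\[
\|(q_l-\pi_l)\circ\phi\|\le C(c\theta)^d/l\qquad\text{on }B_2\cap\phi^{-1}(\HH).
\]
Also $(h_l+\pi_l)\circ\phi\to h\circ\phi$ uniformly. Fix $c$ small, independently of $\theta$. Then, for each small $\theta$ and all large $l$, the map $\theta^{-1}\cdot(f_l\circ\phi)$ belongs to $\cF_l$, up to a permutation and reflection of the variables.

We apply \eqref{eq:scale} with $\Delta=\theta^{e(m-a)-\kappa+a}$. Since $e(p-1)=p$, the cost of $\phi(B_1)\cap\HH$ is at most $C\theta^{a+\kappa(p-1)}$. The compact part of $S$ is covered by $O(\theta^{-a})$ such sets. Their total cost is $O(\theta^{\kappa(p-1)})$, which tends to $0$ with $\theta$.
\end{proof}

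\section{A special cover by shells and cores}\label{sec:cover}

Let $(f_l)$ be admissible on $U$ with limit $h$, and let $0$ be a zero of $h$ of rank $j$. Put $s=m-j$. We take $l$ large and write $f=f_l$. Constants may depend on the sequence, but not on $l$ or on the cubes introduced below.

\subsection{The local setup}

A linear change of variables changes $N_l$ by a bounded factor. So we may use coordinates $(w,y)\in\R^j\times\R^s$ in which $T(0)=\{w=0\}$ and $U$ coincides near $0$ with
\[
\text{(I)}\ \ \R^m,\qquad\text{(II)}\ \ \{y_1\ge0\},\qquad\text{or}\qquad\text{(III)}\ \ \{w_1\ge0\}.
\]
At a boundary point, case (III) occurs if $T(0)\subseteq\partial\HH$, and case (II) otherwise. All sets below are understood to be intersected with $U$, or with its preimage in the chart being used.

The polynomials $P_i$ at $0$ depend only on $w$. By the definition of $T(0)$, there is an operator $\Lambda=(\Lambda_1,\dots,\Lambda_j)$ with
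\[
\Lambda h(w,y)=w+O(|w|^2+|y|^2),
\]
each component of $\Lambda f$ being a fixed real linear combination of the real and imaginary parts of the $\partial_w^\gamma f_i$ with $e(|\gamma|+1)=d_i$.

Extend $q_l$ across the boundary with norm $O(1/l)$. Then $\Lambda f_l\to\Lambda h$ in $C^{d-\lfloor d/e\rfloor,1}$ near $0$. So on a fixed ball about $0$ we have, in operator norm,
\begin{equation}\label{eq:inv}
|\partial_w\Lambda f-I|\le1/2 .
\end{equation}
Consider the system
\begin{equation}\label{eq:system}
\Lambda f=0\ \text{ in cases (I), (II)},\qquad w_1=\Lambda_2f=\dots=\Lambda_jf=0\ \text{ in case (III)}.
\end{equation}
By the implicit function theorem it defines a graph $w=\psi(y)$ over a fixed neighborhood of $0$, and $\psi(0)\to0$ as $l\to\infty$. The maps $\psi$ are bounded in $C^{e-1,1}$. If $d>e$ they are bounded in $C^{e,1}$, because then $d-\lfloor d/e\rfloor\ge e$. If $j=0$, there are no variables $w$ and no equations.

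Put $\mu(y)=[f(\psi(y),y)]$. By \eqref{eq:der} we have $|\Lambda f|\le C[f]^e$. Together with \eqref{eq:inv} and \eqref{eq:hol}, this gives
\begin{gather}
|w-\psi(y)|\le C_1\big([f(w,y)]^e+\mu(y)^e\big),\label{eq:lower}\\
[f(w,y)]\le C\big(\mu(y)+|w-\psi(y)|^{1/e}\big).\label{eq:upper}
\end{gather}

\subsection{The cubes}

Let $Q_0=[-R_0/2,R_0/2]^s$, with the first factor replaced by $[0,R_0]$ in case (II). The small number $R_0\le1$ is fixed below. For a dyadic subcube $Q$ of $Q_0$, let $R=R_Q$ be its side length, $y_Q$ its center, and $tQ$ the concentric cube of side $tR$. If $s=0$, there is by convention one cube of volume $1$ for each $R=2^{-i}R_0$.

Call $Q$ \emph{flat} if $\mu\le R_Q$ on $3Q$. Let $\cT$ be the set of cubes all of whose strict ancestors are flat. The non-flat members of $\cT$ are the \emph{stopping cubes}; their total volume is at most $1$. For all $Q\in\cT$ we have $\mu\le CR_Q$ on $5Q$. For $Q\ne Q_0$ this follows from the flatness of the parent, and $C$ may depend on $R_0$.

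For $Q\in\cT$ we choose an approximation $\tilde\psi$ of $\psi$:
\begin{itemize}
\item if $Q$ is a stopping cube, its Taylor polynomial of degree $e-1$ at $y_Q$;
\item if $Q$ is flat and $d>e$, its Taylor polynomial of degree $e$ at $y_Q$;
\item if $Q$ is flat and $d=e$, the map $\psi$ itself.
\end{itemize}
In each case $\|\tilde\psi\|\le C$. There is a constant $L\ge2C_1$, independent of $R_0$, such that on $5Q$
\begin{equation}\label{eq:approx}
|\psi-\tilde\psi|\le LR^e,\qquad\text{and}\qquad|\psi-\tilde\psi|\le LR^{e+1}\ \text{ if $Q$ is flat}.
\end{equation}

\subsection{The charts}

Put $L'=2^{e+3}L$ and
\[
\cB=\{|u|<2L'\}\times(-2,2)^s,\qquad\cB_0=\{|u|\le L'\}\times[-\tfrac12,\tfrac12]^s .
\]
For $Q\in\cT$ define on $\cB$
\[
\phi(u,v)=\big(\tilde\psi(y)+R^eu,\ y\big),\quad y=y_Q+Rv,\qquad F=F_Q=R^{-1}\cdot(f\circ\phi).
\]
We fix $R_0$ so small that all these charts have values in the ball chosen above. For stopping cubes we also require that $\phi$ maps a fixed complex ball containing $\overline\cB$ into a fixed compact subset of the domain of the $h_l$.

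We have $|\det D\phi|=R^{ej+s}$. The preimage of $U$ is $\{u_1\ge0\}$ in case (III). In case (II) it is $\{v_1\ge-t\}$ for some $t\in\{\frac12,\frac32,\dots\}$. So the domain of $F$ is one of finitely many convex regions.

The map $(w,y)\mapsto f(w+\tilde\psi(y),y)$ has bounded norm. Hence
\begin{equation}\label{eq:F}
|\partial_u^\alpha\partial_v^\beta F_i|\le CR^{e|\alpha|+|\beta|-d_i},\qquad|\alpha|+|\beta|\le d.
\end{equation}
In particular $D^dF$ is bounded. By \eqref{eq:upper}, so is $F$. Thus $\|F\|\le C$, by \eqref{eq:interp}.

Finally, for $Q\in\cT$ put
\[
K_Q=\{(w,y):y\in Q,\ |w-\psi(y)|\le4L(2R)^e\}\subseteq\phi(\cB_0).
\]
If $Q$ is a stopping cube, we call $K_Q$ a \emph{core}. If $Q$ is flat, we call
\[
S_Q=\{(w,y)\in K_Q:|w-\psi(y)|>4LR^e\}
\]
a \emph{shell}. In that case $K_Q$ is the union of $S_Q$ and the sets $K_{Q'}$ of the children $Q'$ of $Q$. A point lying in $K_Q$ for infinitely many $Q\in\cT$ has $w=\psi(y)$ and $\mu(y)=0$. Therefore \emph{the shells and cores cover $K_{Q_0}\setminus f^{-1}(0)$}. For large $l$, the set $K_{Q_0}$ contains a fixed neighborhood of $0$ in $U$.

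\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{Proposition}\label{good}
For every admissible sequence, every point is good.
\end{Proposition}

Only zeros of the limit need to be considered. We use descending induction on the rank $j$, and for each $j$ we treat interior points before boundary points. The induction hypothesis concerns all admissible sequences. In the setting of Section~\ref{sec:cover}, we show that the shells contribute $O(1)$ to $N_l$ (Step~1) and the cores contribute $o(N_l^*)$ (Step~2). This proves the proposition. Step~3 deduces the theorem.

\subsection*{Step 1: The shells}

There are no shells if $j=0$, so let $j\ge1$. We shall find numbers $\omega_Q\ge0$, for the flat cubes $Q\in\cT$, such that
\begin{gather}
\sum_Q\omega_Q|Q|\le C,\label{eq:carl}\\
|\{J_mF>\lambda\}\cap\phi^{-1}(S_Q)|\le C\omega_Q\Psi_\nu(\lambda)+C\min\{1,\Psi_{\nu-1}(\lambda)\}.\label{eq:shell}
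\end{gather}
This suffices. Put $D_Q=R^{-j(e-1)}\ge1$. Then $(J_mf)\circ\phi=D_QJ_mF$ and $|\det D\phi|=D_Q^{-p}|Q|$. So the part of $\{J_mf>\lambda\}$ in the shells has measure at most
\[
C\sum_QD_Q^{-p}|Q|\Big(\omega_Q\Psi_\nu(\lambda/D_Q)+\min\{1,\Psi_{\nu-1}(\lambda/D_Q)\}\Big)\le C\Psi_\nu(\lambda),
\]
by \eqref{eq:psi}, \eqref{eq:carl} and \eqref{eq:sum}.

\medskip\noindent\emph{Normalization.}
Fix a flat $Q\in\cT$. The set $\phi^{-1}(S_Q)$ lies in $\{3L\le|u|\le L'\}\times[-\frac12,\frac12]^s$, a compact subset of
\[
\cA=\{2L<|u|<2L'\}\times(-\tfrac32,\tfrac32)^s.
\]
On $\phi(\cA)$ we have $|w-\psi(y)|\ge LR^e$ and $\mu(y)\le R$. So $[F]\ge1$ on $\cA$, by \eqref{eq:lower}. Hence
\[
b=|u|^{-1/e}\cdot F
\]
maps $\cA$ to a fixed compact set $Y\subseteq X\setminus\{0\}$, and $\|b\|\le C$. By \eqref{eq:rankone},
\begin{equation}\label{eq:split}
J_mF\le C(J_mb+J_{m-1}b).
\end{equation}
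Lemma~\ref{away} gives \eqref{eq:shell} with $\omega_Q=1$. We use this value for the cubes which touch $\{y_1=0\}$ in case (II); their total volume is bounded. For all other cubes, $3Q$ does not cross the boundary, and we proceed as follows.

\medskip\noindent\emph{The numbers $\omega_Q$.}
Put
\[
\varepsilon_Q=R^{1/(ed)}+\frac1{|Q|}\int_Q(\mu/R)^{1/d}\,dy\le2.
\]
A flat cube containing $y$ has $R\ge\mu(y)$. Summing geometric series, we get $\sum_Q\varepsilon_Q|Q|\le C$.

For a dyadic cube $Q'\subseteq Q$ write $\rho=R_{Q'}/R$. Subdivide $Q$ dyadically, and stop at $Q'$ as soon as $Q'$ is not flat or $\rho\le\varepsilon_Q$. This partitions $Q$ into finitely many cubes $Q'\in\cT$, all with $\rho\ge\varepsilon_Q/2$. Set $\omega_Q=\sum_{Q'}\rho^{s+1}$. Then
\[
\sum_Q\omega_Q|Q|=\sum_Q\sum_{Q'}\rho\,|Q'|\le\sum_Q\varepsilon_Q|Q|+\sum_{Q'\text{ stopping}}|Q'|\sum_{i\ge1}2^{-i}\le C,
\]
which is \eqref{eq:carl}.

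\medskip\noindent\emph{The map $F$ is almost homogeneous over $Q'$.}
By \eqref{eq:F}, Taylor expansion in $u$ gives
\[
F_i(u,v)=\sum_{e|\alpha|\le d_i}c_{i\alpha}(v)u^\alpha+O(R).
\]
Note that $R\le R^{1/e}\le\varepsilon_Q^d\le C\rho^d$. If $e|\alpha|=d_i$, then $c_{i\alpha}$ is constant up to $O(R)$, by \eqref{eq:F}. We claim that
\begin{equation}\label{eq:coef}
|c_{i\alpha}(v)|\le C\rho^d\qquad\text{if }e|\alpha|<d_i\text{ and }y\in2Q'.
\end{equation}
By \eqref{eq:der}, \eqref{eq:upper} and \eqref{eq:approx},
\begin{equation}\label{eq:c}
|c_{i\alpha}(v)|\le C[F(0,v)]^{d_i-e|\alpha|}\le C\big(\mu(y)/R+R^{1/e}\big)^{d_i-e|\alpha|}.
\end{equation}
If $\alpha=0$ and $d_i=d$, this proves \eqref{eq:coef}, since $\mu\le C\rho R$ on $2Q'$.

Otherwise $(e-1)|\alpha|+d-d_i\ge1$. Then \eqref{eq:F} with $|\beta|=d-|\alpha|$ shows that $c_{i\alpha}=\pi+O(R)$ for a polynomial $\pi$ of degree less than $d$. Such polynomials form a finite-dimensional space, so
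\[
\sup_{[-1,1]^s}|\pi|^{1/d}\le C\int_{[-1/2,1/2]^s}|\pi|^{1/d}\,dv\le C\varepsilon_Q.
\]
The last inequality uses \eqref{eq:c}, where the base is bounded and the exponent is at least $1$. This proves \eqref{eq:coef} in all cases.

Introduce $v'\in(-1,1)^s$ by $y=y_{Q'}+R_{Q'}v'$. We have found polynomials $p_i(u)$, homogeneous of degree $d_i/e$ and zero if $e\nmid d_i$, with $|F_i-p_i|\le C\rho^d$. In the variables $(u,v')$, the derivatives of order $d$ of $F_i-p_i$ are also $O(\rho^d)$. Indeed, $\deg p_i<d$; by \eqref{eq:F}, those involving $u$ are $O(R)$; and the others gain the factor $\rho^d$ from the change of variables. So \eqref{eq:interp} yields
\begin{equation}\label{eq:homog}
\|F_i-p_i\|\le C\rho^d\qquad\text{on }\{|u|<2L'\}\times(-1,1)^s,\text{ in the variables }(u,v').
\end{equation}

\medskip\noindent\emph{The two terms in \eqref{eq:split}.}
By \eqref{eq:homog}, $b$ differs in norm by $O(\rho^d)$ from the map $(p_i(u/|u|))_i$, which depends neither on $|u|$ nor on $v'$. Use polar coordinates for $u$, with finitely many charts on the sphere or hemisphere. Apply Lemma~\ref{fold} to the $s+1$ variables $(|u|,v')$. Returning from $v'$ to $v$ multiplies $J_mb$ by $\rho^{-s}$ and the measure by $\rho^s$. Thus the part of $\{J_mb>\lambda\}\cap\phi^{-1}(S_Q)$ over $Q'$ has measure at most
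\[
C\rho^s\Psi_\nu(\lambda/\rho)\le C\rho^{s+1}\Psi_\nu(\lambda).
\]
The sum over $Q'$ is $C\omega_Q\Psi_\nu(\lambda)$.

For $J_{m-1}b$, choose a constant $\rho_0>0$ so small that $\rho\le\rho_0$ and \eqref{eq:homog} imply $|b_i|\le\epsilon_0(Y)$ whenever $e\nmid d_i$. If all cubes $Q'$ have $\rho\le\rho_0$, the second part of Lemma~\ref{away} applies. As $\min\{m-1,r-1\}=\nu-1$, it bounds the measure of $\{J_{m-1}b>\lambda\}\cap\phi^{-1}(S_Q)$ by $C\min\{1,\Psi_{\nu-1}(\lambda)\}$. Otherwise $\omega_Q\ge\rho_0^{s+1}$, and the first part of that lemma gives the bound $C\omega_Q\Psi_\nu(\lambda)$. This proves \eqref{eq:shell}.

\subsection*{Step 2: The cores}

Since $R^{mp}(R^{ej+s})^{1-p}=R^s=|Q|$, inequality \eqref{eq:scale} gives
\[
\sum_{Q\text{ stopping}}N_l(f_l,K_Q)\le C\sum_{Q\text{ stopping}}|Q|\,N_l(F_Q,\cB_0)\le C\sup_{Q\text{ stopping}}N_l(F_Q,\cB_0).
\]
Suppose that the right-hand side is not $o(N_l^*)$. Along a subsequence there are then stopping cubes $Q_l$ whose rescaled maps $F^l$ have the same domain and satisfy
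\begin{equation}\label{eq:bad}
N_l(F^l,\cB_0)\ge c_0N_l^*,\qquad c_0>0.
\end{equation}

\medskip\noindent\emph{A subsequence of $(F^l)$ is admissible on $\cB$.}
The chart $\phi$ is polynomial, and $|D^a\phi|\le CR^a$ for $a\ge1$ on the complex ball chosen in Section~\ref{sec:cover}. Hence the derivatives of order $d$ of $R^{-1}\cdot(h_l\circ\phi)$ are bounded on that ball, and those of $R^{-1}\cdot(q_l\circ\phi)$ are $O(1/l)$ on $\cB$. Subtract from the second map its Taylor polynomial of degree $d-1$ at $0$, and add it to the first. The new remainder has norm $O(1/l)$. The new holomorphic part has the same $(d-1)$-jet at $0$ as $F^l$, so it is bounded. Montel's theorem gives the claim. Let $\tilde h$ be the limit.

\medskip\noindent\emph{The zeros of $\tilde h$.}
Let $\Lambda$ act on maps of $(u,v)$ with $u$ in place of $w$. Since it involves only derivatives with $e|\gamma|=d_i-e$, we have $\Lambda F^l=R^{-e}(\Lambda f_l)\circ\phi$. So \eqref{eq:inv} gives
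\begin{equation}\label{eq:inv2}
|\partial_u\Lambda\tilde h-I|\le1/2\qquad\text{on }\cB.
\end{equation}
In particular, every zero of $\tilde h$ has rank at least $j$.

Let $\Sigma\subseteq\cB$ be the solution set of the system \eqref{eq:system} for $\tilde h$. By \eqref{eq:inv2}, there is at most one solution $u$ for each $v$. There is at least one, namely any limit point of $R^{-e}(\psi-\tilde\psi)(y_{Q_l}+Rv)$; these points have norm at most $L$. So $\Sigma$ is the graph of an analytic map over the convex range of $v$.

Since $Q_l$ is not flat, $[F^l]>1$ at some solution of the system for $F^l$ with $|u|\le L$ and $v\in[-\frac32,\frac32]^s$. Hence $\tilde h$ does not vanish identically on $\Sigma$. Let $Z$ be the set of zeros of $\tilde h$ in $\Sigma$ of rank exactly $j$. It is semianalytic of dimension less than $s=m-j$, and empty if $s=0$.

Every point of $\cB\setminus Z$ is good for $(F^l)$. For points where $\tilde h\ne0$ this was noted above, and for zeros of rank greater than $j$ it is the induction hypothesis. It remains to consider zeros outside $\Sigma$. All zeros satisfy $\Lambda\tilde h=0$, by \eqref{eq:der}. So zeros outside $\Sigma$ occur only in case (III), and have $u_1>0$. They are interior points of rank at least $j$, while our original zero is a boundary point. The induction hypothesis covers them as well.

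By Lemma~\ref{thin}, $Z$ is covered by countably many open sets of total cost less than $c_0$. Every other point of $\cB_0$ has a neighborhood of cost zero. As $\cB_0$ is compact, its cost is less than $c_0$. This contradicts \eqref{eq:bad}, and Proposition~\ref{good} is proved.\qed

\subsection*{Step 3: Conclusion}

Choose $f_l\in\cF_l$ with $N_l(f_l,B_1\cap\HH)\ge N_l^*/2$. By Montel's theorem, a subsequence with a fixed $\HH$ is admissible on $B_2\cap\HH$. By Proposition~\ref{good}, the compact set $\overline B_1\cap\HH$ has cost zero. This is a contradiction, so Theorem~\ref{local} holds.

To obtain \eqref{eq:main}, we may assume $A>0$. Replace $f$ by $A^{-1}\cdot f$, and cover $\overline\Omega$ by finitely many smooth charts which flatten the boundary. These charts change $J_kf$ by bounded factors, so Theorem~\ref{local} applies.

Finally, let $\bar f$ be a continuous lift. If $m=1$, the area formula gives
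\[
|\bar f(t')-\bar f(t)|\le\cH^1\big(\bar f([t,t'])\big)\le\int_t^{t'}J_1f\,dx,
\]
so $\bar f$ is absolutely continuous. For general $m$, it follows that $\bar f$ is absolutely continuous on every compact segment in $U$. Its partial derivatives agree almost everywhere with the approximate ones, which lie in $L^q$. Hence $\bar f\in W^{1,q}(U,V)$, and its weak and approximate differentials coincide. This completes the proof of Theorem~\ref{main}.\qed

\subsection*{Proof of Remark~\ref{rem:opt}}

We may assume that $0\in\Omega$. Let $g_i,v_i$ be as in \eqref{eq:r}.

(a) Since $\sigma_i(v_1)=0$ unless $e\mid d_i$, the map $z\mapsto\sigma(z^{1/e}v_1)$ is polynomial. Take $z=x_1$ if $k=1$, and $z=x_1+\mathrm ix_2$ if $k=2$. Then $J_kf=c|z|^{-k/p}$, which is not in $L^p$.

(b) Let $e=d$ and $t\le r$. The polynomial $\sigma_i(z_1v_1+\dots+z_tv_t)$ is homogeneous of degree at most $e$. Applying $g_t$ shows that it is invariant under $z_t\mapsto\zeta z_t$. By induction on $t$,
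\[
\sigma(z_1v_1+\dots+z_tv_t)=z_1^e\sigma(v_1)+\dots+z_t^e\sigma(v_t).
\]
So $\sum_iz_i^{1/e}v_i$ lifts a linear map. Take $t=\min\{k,r\}$, let $k-t$ of the variables $z_i$ be complex, and let the others be real. This uses $k$ real variables. With $n_i\in\{1,2\}$ the real dimension of $z_i$, we get $J_kf=c\prod_i|z_i|^{-n_i/p}$. Its distribution function is comparable to $\lambda^{-p}(\log\lambda)^{t-1}$ for large $\lambda$.

If $G$ is generated by pseudoreflections, then $X=\C^n$ by the Shephard--Todd--Chevalley theorem. Choose $v\ne0$ at which all basic invariants of degree less than $d$ vanish. Then $\sigma(\exp(2\pi\mathrm i/d)v)=\sigma(v)$, so $e=d$.

(c) By \cite[Example 4.4]{GG}, there is a function $g$ of class $C^{d-1,\beta}$ for all $\beta<1$ with a continuous $d$-th root of unbounded variation. The curve $g^{1/d}v_1$ lifts $g\,\sigma(v_1)$.

(d) Let $G=(\mathbb Z/d\mathbb Z)^2$ act on $\C^2$ with $\sigma(z)=(z_1^d,z_2^d)$. Let $\chi$ be a smooth cutoff function equal to $1$ on $[-1,1]$. The maps
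\[
f(x)=\big(x_1,\ \delta^{d-1/t}\chi(x_1/\delta)(2+\sin(x_2/\delta))\big)
\]
are bounded in $W^{d,t}(\Omega)$ as $\delta\to0$. But $J_2f\ge c\,\delta^{-1/p-1/(td)}$ on a set of measure at least $c\delta$. So $\|J_2f\|_{L^q}$ is unbounded for $q<p$ close to $p$.\qed

\section{Proof of Theorem~\ref{area}}

Let $\bar f$ be a Borel lift, and put $J=\big(\sum_{k=0}^m(J_kf)^2\big)^{1/2}$. The set in question is the union of the graphs of the maps $g\bar f$, $g\in G$, over $E$. By the area formula its measure is at most $|G|\int_EJ\,dx$. By Theorem~\ref{main}, for every $t\ge1$,
\[
(1+A)^{-m}\int_EJ\,dx\le t|E|+C\int_t^\infty\Psi_\nu(\lambda)\,d\lambda\le t|E|+Ct^{1-p}(1+\log t)^{\nu-1}.
\]
If $|E|>0$, the choice $t^p=\frac{|\Omega|}{|E|}\big(1+\log\frac{|\Omega|}{|E|}\big)^{\nu-1}$ gives the assertion.\qed

\begin{proof}[Proof of Remark~\ref{rem:dom}]
If $G$ is generated by pseudoreflections, then $X=\C^n$. On a Lipschitz domain, Whitney's theorem extends $f$ to a ball with comparable $C^{d-1,1}$-norms, and we apply the theorems there. For $k=1$ and a box, apply the case $m=1$ on segments parallel to the axes and use Fubini's theorem.
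\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
The order of an eigenvalue of a permutation divides the length of one of its cycles. So $e=d$ for $S_d$ acting on $\C^d$, and only $d$-cycles have the eigenvalue $\zeta$. The corresponding eigenvectors have distinct coordinates, hence trivial isotropy groups. Thus $r=1$.

Apply Theorems~\ref{main} and~\ref{area} and Remark~\ref{rem:dom} to $f=((-1)^ia_i)_i$. The zero set of $P$ is the image of $\{(x,v):\sigma(v)=f(x)\}$ under the projection $(x,v)\mapsto(x,v_1)$, which does not increase $\cH^m$. Every continuous root is the first component of a Borel lift, so its $2\times2$ minors are bounded by $J_2f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E.~Bierstone, P.~D.~Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{67} (1988), 5--42.

\bibitem{Fe} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

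\bibitem{GG} M.~Ghisi, M.~Gobbino, Higher order Glaeser inequalities and optimal regularity of roots of real functions, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{12} (2013), 1001--1021.

\bibitem{KN} J.~Koll\'ar, A.~N\'emethi, Holomorphic arcs on analytic spaces, arXiv:1304.7853.

\bibitem{Luna} D.~Luna, Slices \'etales, \emph{M\'em. Soc. Math. France} \textbf{33} (1973), 81--105.

\bibitem{PR16} A.~Parusi\'nski, A.~Rainer, Lifting differentiable curves from orbit spaces, \emph{Transform. Groups} \textbf{21} (2016), 153--179, arXiv:1406.2485.

\bibitem{PR18} A.~Parusi\'nski, A.~Rainer, Optimal Sobolev regularity of roots of polynomials, \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} \textbf{51} (2018), 1343--1387, arXiv:1506.01512.

\bibitem{PR20} A.~Parusi\'nski, A.~Rainer, Selections of bounded variation for roots of smooth polynomials, \emph{Selecta Math. (N.S.)} \textbf{26} (2020), 13, arXiv:1705.10492.

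\bibitem{PR21} A.~Parusi\'nski, A.~Rainer, Sobolev lifting over invariants, \emph{SIGMA} \textbf{17} (2021), 037, arXiv:2003.01967.

\bibitem{PR26} A.~Parusi\'nski, A.~Rainer, Natural reparameterization and continuity of the solution map for polynomials, arXiv:2609.39389.

\bibitem{Sp} T.~A.~Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} \textbf{25} (1974), 159--198.

\bibitem{Yo} Y.~Yomdin, Volume growth and entropy, \emph{Israel J. Math.} \textbf{57} (1987), 285--300.

\end{thebibliography}
\end{document}
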